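# A short proof of the almost complex Green theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Duval proved that five lines in general position in an almost complex projective plane have a hyperbolic complement. We derive this from the Poisson–Jensen formula and Harnack's inequality, without pencils of lines or quasiconformal maps.

**Résumé.** Le théorème de Green presque complexe de Duval est déduit ici de la formule de Poisson–Jensen et de l'inégalité de Harnack, sans pinceaux de droites ni applications quasiconformes.

## 0. Introduction

Let $(X,J)$ be an almost complex manifold. A map $f$ from an open subset of $\mathbf C$ to $X$ is *J-holomorphic* if $df\circ i=J\circ df$. It is a *J-disc* if its source is the unit disc. The Kobayashi–Royden pseudonorm $K(p,\xi)$ of a vector $\xi\in T_pX$ is the infimum of the numbers $1/r>0$ for which some J-disc satisfies $f(0)=p$ and $\partial_xf(0)=r\xi$. One calls $X$ *hyperbolic* if $K$ is positive on nonzero vectors. For compact $X$, the only obstruction is the presence of a *Brody curve*, that is, a nonconstant J-holomorphic map $\mathbf C\to X$ with bounded derivative (Brody [4], Kruglikov and Overholt [13]).

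A classical noncompact example is Green's theorem [10]: removing five lines in general position from the complex projective plane $\mathbf P^2$ leaves a hyperbolic manifold. Ivashkovich asked whether this survives without integrability.

So let $J$ be a smooth almost complex structure on $\mathbf P^2$ tamed by the Fubini–Study form $\omega$, meaning that $\omega(\xi,J\xi)>0$ for $\xi\ne0$. A *J-line* is an embedded sphere of degree 1 whose tangent planes are $J$-invariant. Let $C=L_1\cup\dots\cup L_5$ be a union of five J-lines, no three of which have a common point. Duval [5] answered the question as follows.

**Theorem.** *Every Brody curve in $(\mathbf P^2,J)$ meets $C$.*

**Corollary.** *The manifold $(\mathbf P^2\setminus C,J)$ is hyperbolic.*

Duval projects the curve from the double points of $C$ along Gromov's pencils of J-lines [11]. An almost complex blow-up shows that these projections are quasiconformal, and quasiconformal theory then fills the closure of the curve with limit discs. The theorem also follows from two later and stronger results. Saleur's Bloch theorem [14] uses the same projections, with positive currents and Ahlfors' covering theory. Duval's second main theorem [7] uses dual curves and elliptic structures.

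The proof given here involves no J-line besides the five given ones, no quasiconformal map and no positivity of intersections. To each $L_j$ we attach a potential $u_j\ge0$ with a logarithmic pole along $L_j$. At every point, at least three of the five potentials lie below a fixed constant. Along a Brody curve avoiding $C$, the differences $u_j-u_k$ are harmonic up to an error comparable to the square root of the area, apart from a logarithm. After rescaling they become exactly harmonic. Unique continuation then forces three of the potentials to be negligible everywhere, which Jensen's formula forbids.

In the complex case the error is absent, and this scheme is essentially Eremenko's [8], which comes from his work with Sodin [9]. The final "three out of five" argument also appears in Berteloot and Duval [2] (see [6, §1]). The potentials are those of Duval's Poincaré–Lelong formula [7, §3], which we reprove. In [7] the resulting error is controlled on average over circles, by Ahlfors' length–area inequality. Huynh and Chen [12] apply the Green function of a disc to such potentials, and also use the bound of the error by $\|df\|$. Combining this with central projections, they show that a Brody curve avoiding two J-lines has at most linear area growth. The point of this note is that one application of the Cauchy–Schwarz inequality makes the error *uniformly* negligible, so that the complex argument applies directly.

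Section 1 sets up the potentials and the error estimate, and reduces the corollary to the theorem. Section 2 proves the theorem.

## 1. Preliminaries

All maps and forms are smooth, and convergence is locally uniform. We write $D_r=\{|z|<r\}$, normalize $\omega$ so that a line has area 1, and measure norms with the standard metrics. The letter $c$ denotes positive constants independent of the maps and radii under consideration. We put $d^c_Ju=-du\circ J$. For a J-holomorphic map $f$ this gives
$$f^*dd^c_Ju=\Delta(u\circ f)\,dx\wedge dy .$$

### a) The potential of a J-line.

**Lemma** (cf. [7]). *Let $L$ be a J-line. On $\mathbf P^2\setminus L$ there are a function $u\ge0$, tending to $+\infty$ at $L$, and a bounded real 1-form $\beta$ such that*
$$dd^c_Ju=2\pi(\omega+d\beta).$$

We call $u$ a *potential* of $L$.

*Proof.* Since $TL$ is $J$-invariant, $J$ makes the normal bundle $N=T\mathbf P^2|_L/TL$ a complex line bundle. Identify a tubular neighbourhood $U$ of $L$ with $N$, by a diffeomorphism inducing the identity on $L$ and on its normal bundle. The pull-back of $N$ to $U$ has a tautological section $s$, which trivializes it over $U\setminus L$. Glue it to the trivial bundle over $\mathbf P^2\setminus L$ by identifying $s$ with $1$.

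We obtain a smooth complex line bundle $E$ on $\mathbf P^2$, with a section $s$ vanishing exactly on $L$. The derivative of $s$ at $p\in L$ is the quotient map $T_p\mathbf P^2\to N_p$, which is *onto and complex linear*. In particular $c_1(E)$ is Poincaré dual to $L$ (see [3]), so $c_1(E)=[\omega]$.

Choose a hermitian metric on $E$ with $|s|\le1$ and a unitary connection $\nabla$. Outside $L$, put $u=-\log|s|$ and write $\nabla s=\theta s$. Then $\operatorname{Re}\theta=-du$, and $d\theta$ is the curvature of $\nabla$. As $\frac{i}{2\pi}d\theta$ represents $c_1(E)$, there is a smooth real 1-form $\gamma$ on all of $\mathbf P^2$ such that
$$-d\operatorname{Im}\theta=2\pi\omega+d\gamma .$$

The $E$-valued form $\nabla s\circ J-i\nabla s$ is smooth on $\mathbf P^2$. By complex linearity it vanishes at each point of $L$. Since $s$ vanishes transversally, this form is $O(|s|)$. Hence $\theta\circ J-i\theta$ is bounded, and so is its real part
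$$\alpha=d^c_Ju+\operatorname{Im}\theta .$$
Differentiating gives the lemma, with $\beta=(\alpha+\gamma)/2\pi$. $\square$

### b) The Poisson–Jensen formula.

Let $r\ge1$, and let $f$ be a J-holomorphic map from a neighbourhood of $\overline D_r$ to $\mathbf P^2$ with $\|df\|\le1$. By tameness and compactness,
$$c^{-1}\|df\|^2\,dx\wedge dy\ \le\ f^*\omega\ \le\ c\,\|df\|^2\,dx\wedge dy. \tag{1}$$
The Green function of $D_r$ with pole at $z$ is
$$G_z(\zeta)=\log\left|\frac{r^2-\bar z\zeta}{r(\zeta-z)}\right|\ \ge 0 .$$
Define the area, its Green potential and an error term by
$$A(r)=\int_{D_r}f^*\omega,\qquad V_r(z)=\int_{D_r}G_z\,f^*\omega,\qquad e(r)=1+\sqrt{A(r)\log 2r}.$$
Since $\int_{D_r}G_z\,dx\,dy=\frac\pi2(r^2-|z|^2)$, inequality (1) gives
$$0\le A(r)\le cr^2,\qquad 0\le V_r\le cr^2. \tag{2}$$

**Proposition.** *Suppose that $f$ avoids a J-line with potential $u$. Let $H_r\ge0$ be the harmonic function on $D_r$ with boundary values $u\circ f$. Then*
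$$|u\circ f-H_r+V_r|\le c\,e(r)\quad\text{on } D_r .$$

Note that $V_r$ does not depend on the line.

*Proof.* Green's representation formula and a) give
$$u(f(z))-H_r(z)+V_r(z)=-\int_{D_r}G_z\,d(f^*\beta)=\int_{D_r}dG_z\wedge f^*\beta .$$
The second equality is Stokes' formula. There is no boundary term, because $G_z$ vanishes on $\partial D_r$ and its pole is only logarithmic.

As $|r^2-\bar z\zeta|\ge r|\zeta-z|$, we have
$$\|dG_z(\zeta)\|\le\frac1{|\zeta-z|}+\frac{|z|}{|r^2-\bar z\zeta|}\le\frac2{|\zeta-z|}.$$
Since $\beta$ is bounded, it remains to estimate the integral of $\|df(\zeta)\|/|\zeta-z|$ over $D_r$. Where $|\zeta-z|<1$ we use $\|df\|\le1$. Where $1\le|\zeta-z|\le2r$ we use the Cauchy–Schwarz inequality. The integral is therefore at most
$$2\pi+\Big(2\pi\log 2r\int_{D_r}\|df\|^2\,dx\,dy\Big)^{1/2},$$
which is at most $c\,e(r)$ by (1). $\square$

### c) Sequences of J-discs.

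This paragraph is needed only for the corollary. We use the standard reparametrization lemma ([4], [13]; for the underlying elliptic regularity see Sikorav's chapter in [1]).

**Brody's lemma.** *Let $(f_n)$ be J-discs in a compact almost complex manifold, with $\|df_n(0)\|\to\infty$. After passing to a subsequence, there are radii $R_n\to\infty$ and complex affine maps $\rho_n:D_{R_n}\to D_1$ such that the maps $g_n=f_n\circ\rho_n$ satisfy $\|dg_n\|\le1$ and converge to a Brody curve $g$.*

**Fact.** *If the $f_n$ are J-discs in $\mathbf P^2$ avoiding a J-line $L$, then $g^{-1}(L)$ is empty or equal to $\mathbf C$.*

Indeed, suppose that $g(a)\notin L$ and let $z\in\mathbf C$. Fix $r\ge1$ with $a,z\in D_r$, and a potential $u$ of $L$. By the proposition and (2), for large $n$ the function $u\circ g_n$ differs on $D_r$ from a nonnegative harmonic function by a quantity bounded independently of $n$. The sequence $u(g_n(a))$ is bounded, so by Harnack's inequality $u(g_n(z))$ is bounded too. Hence $g(z)\notin L$. $\square$

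*The theorem implies the corollary.* It suffices to bound $\|df(0)\|$ uniformly over all J-discs $f$ avoiding $C$. This even gives $K(p,\xi)\ge c\|\xi\|$ on $\mathbf P^2\setminus C$.

If there is no such bound, Brody's lemma produces a Brody curve $g$. By the theorem it meets one of the lines, say $L_1$, and by the fact it lies in $L_1$. Since there is no triple point, it lies in at most two of the five lines. By the fact again, it avoids at least three of them. Each of these meets $L_1$, the intersection number being 1, and no two of them meet $L_1$ at the same point. So $g$ is a nonconstant holomorphic map from $\mathbf C$ to the Riemann sphere $(L_1,J)$ omitting three points. This contradicts Picard's theorem. $\square$

## 2. Proof

Suppose that a Brody curve $f$ avoids $C$. After a dilation of the variable, we may assume that $\|df\|\le1$.

Let $u_j$ be a potential of $L_j$, extended by $+\infty$ on $L_j$. As there is no triple point, the minimum of any three of the $u_j$ is finite and continuous on $\mathbf P^2$. By compactness there is a constant $M$ such that
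$$\text{at each point of }\mathbf P^2,\text{ at most two of }u_1,\dots,u_5\text{ exceed }M. \tag{3}$$

**Rescaling lemma.** *There are sequences $r_n\to\infty$ and $t_n\to\infty$ such that the functions*
$$w_{j,n}(z)=u_j(f(r_nz))/t_n$$
*have the following properties:*

*(i) the mean of $w_{j,n}$ on the unit circle tends to $1$;*

*(ii) there are harmonic functions $h_1,\dots,h_5$ on $D_2$ such that $w_{j,n}-w_{k,n}$ converges to $h_j-h_k$ on $D_2$, for all $j,k$.*

We first deduce the theorem. Fix $z\in D_2$. By (3), for each $n$ there are three indices $j$ with $0\le w_{j,n}(z)\le M/t_n$. Some triple occurs for infinitely many $n$, so by (ii) three of the values $h_j(z)$ are equal.

Thus the ten closed sets $\{h_j=h_k=h_l\}$, $j<k<l$, cover $D_2$, and one of them has an interior point. Harmonic functions are real analytic, so after renumbering $h_1=h_2=h_3$ on all of $D_2$.

By (3) again, at each point one of $u_1,u_2,u_3$ is at most $M$. Therefore
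$$0\le w_{1,n}\le M/t_n+|w_{1,n}-w_{2,n}|+|w_{1,n}-w_{3,n}| .$$
The right-hand side tends to $0$ uniformly on the unit circle. This contradicts (i). $\square$

*Proof of the rescaling lemma.* We keep the notation of 1.b), and normalize by the characteristic function
$$T(r)=V_r(0)=\int_{D_r}\log\frac r{|\zeta|}\ f^*\omega .$$
Both $T$ and $e$ are nondecreasing. The radii are provided by the following statement.

**Growth lemma.** *There is a sequence $r_n\to\infty$ such that $T(2r_n)\le17\,T(r_n)$ and $e(2r_n)=o(T(r_n))$.*

Granting this, put $t_n=T(r_n)$. It tends to infinity because $e\ge1$. Let $H_{j,r}$ be the harmonic function on $D_r$ with boundary values $u_j\circ f$. The proposition at $z=0$ gives
$$H_{j,r}(0)=T(r)+o(t_n)\qquad\text{for } r=r_n \text{ and for } r=2r_n. \tag{4}$$
For $r=r_n$ this is (i), by the mean value property.

For $r=2r_n$, it shows that the nonnegative harmonic functions
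$$h_{j,n}(z)=H_{j,2r_n}(r_nz)/t_n,\qquad z\in D_2,$$
are bounded at the origin. By Harnack's inequality, after passing to a subsequence, they converge to harmonic functions $h_j$.

Now apply the proposition on $D_{2r_n}$ to $L_j$ and to $L_k$, and subtract. The term $V_{2r_n}$ cancels, leaving
$$\big|(w_{j,n}-w_{k,n})-(h_{j,n}-h_{k,n})\big|\le c\,e(2r_n)/t_n\quad\text{on }D_2 .$$
The right-hand side tends to $0$, which proves (ii). $\square$

*Proof of the growth lemma.* Since $f$ is nonconstant, $A(r)$ and $T(r)$ are positive for large $r$. There is a sequence $r_n\to\infty$ with
$$T(4r_n)\le17\,T(r_n).$$
Otherwise, for some large $r$, we would have $T(4^kr)\ge17^kT(r)$ for all $k$, whereas $T(4^kr)=O(16^k)$ by (2). This gives the first assertion.

By the definition of $T$,
$$T(R)\ge A(\rho)\log(R/\rho)\qquad\text{for }1\le\rho\le R .$$
Apply this first with $\rho=2r_n$ and $R=4r_n$, and then with $\rho$ large and fixed and $R=r_n$. We find that $T(r_n)\to\infty$ and
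$$\frac{A(2r_n)}{T(r_n)}\le\frac{17}{\log2},\qquad\qquad \limsup_{n\to\infty}\frac{\log4r_n}{T(r_n)}\le\frac1{A(\rho)} .$$
So both ratios are bounded. The first tends to $0$ if $A$ is bounded, and the second tends to $0$ if $A$ is unbounded. In either case their product tends to $0$, and hence $e(2r_n)=o(T(r_n))$. $\square$

**Remark.** The proof of the theorem uses very little about the plane. Let $(X,J)$ be a compact almost complex manifold tamed by a symplectic form $\omega$. Let $L_1,\dots,L_{2m+1}$ be compact $J$-invariant submanifolds of real codimension 2, Poincaré dual to positive multiples $d_j[\omega]$, such that no $m+1$ of them have a common point. Then every Brody curve in $X$ meets their union. It suffices to take $u_j=-d_j^{-1}\log|s_j|$ in 1.a), and to replace triples by sets of $m+1$ indices in Section 2. In particular the theorem holds for five embedded compact J-holomorphic curves of arbitrary degrees in $\mathbf P^2$ with no triple point, even if some of them are tangent.

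## References

[1] M. Audin and J. Lafontaine (eds.), *Holomorphic curves in symplectic geometry*, Progress in Math. 117, Birkhäuser, Basel, 1994.

[2] F. Berteloot and J. Duval, *Sur l'hyperbolicité de certains complémentaires*, Enseign. Math. 47 (2001), 253–267.

[3] R. Bott and L. Tu, *Differential forms in algebraic topology*, Graduate Texts in Math. 82, Springer, 1982.

[4] R. Brody, *Compact manifolds and hyperbolicity*, Trans. Amer. Math. Soc. 235 (1978), 213–219.

[5] J. Duval, *Un théorème de Green presque complexe*, arXiv:math/0311299; Ann. Inst. Fourier 54 (2004), 2357–2367.

[6] J. Duval, *Around Brody lemma*, arXiv:1703.01850.

[7] J. Duval, *An elliptic second main theorem*, arXiv:1810.03830.

[8] A. Eremenko, *A Picard type theorem for holomorphic curves*, Period. Math. Hungar. 38 (1999), 39–42.

[9] A. Eremenko and M. Sodin, *The value distribution of meromorphic functions and meromorphic curves from the point of view of potential theory*, St. Petersburg Math. J. 3 (1992), 109–136.

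[10] M. Green, *The hyperbolicity of the complement of $2n+1$ hyperplanes in general position in $P_n$, and related results*, Proc. Amer. Math. Soc. 66 (1977), 109–113.

[11] M. Gromov, *Pseudo holomorphic curves in symplectic manifolds*, Invent. Math. 82 (1985), 307–347.

[12] D. T. Huynh and Y. Chen, *On the value distribution theory of J-holomorphic Brody curves*, arXiv:2611.37427.

[13] B. Kruglikov and M. Overholt, *Pseudoholomorphic mappings and Kobayashi hyperbolicity*, Differential Geom. Appl. 11 (1999), 265–277.

[14] B. Saleur, *Un théorème de Bloch presque complexe*, Ann. Inst. Fourier 64 (2014), 401–428.
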